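\documentclass[10pt,fleqn]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\numberwithin{equation}{section}

\newcommand{\dy}{\partial}
\newcommand{\gb}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dds}[1]{\frac{\mathrm{d}{#1}}{\mathrm{d}s}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Attr}{\mathcal{A}}
\newcommand{\ab}{\boldsymbol{a}}
\newcommand{\eb}{\boldsymbol{e}}
\newcommand{\nb}{\boldsymbol{n}}
\newcommand{\xb}{\boldsymbol{x}}
\newcommand{\Fb}{\boldsymbol{F}}

\begin{document}

\title[One-point attractors at every Reynolds number]%
{Navier--Stokes equations with a one-point\\ attractor at every Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Navier--Stokes equations, rotating sphere, global attractor,
Kolmogorov's conjecture}
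\subjclass[2020]{Primary: 35B40, 35B41, 35Q30, 76D05}


\begin{abstract}
We show that two-dimensional viscous flow can remain laminar at every
Reynolds number for an open set of forces.
On a sphere rotating at the rate $1/\eps$, let the curl of the force be
$C^2$-close to a strictly monotone function of latitude.
Then the global attractor is a single steady state for all viscosities
$\mu\le c\,\eps$, the case $\eps=\infty$ included, and this state becomes
zonal as $\mu\to0$.
The attractor is also a point, for all $\mu$, in any smooth convex plane
domain with free-slip walls when the force is close to the first
eigenfunction.
The neighbourhoods do not depend on $\mu$, so in these settings even the weak
form of Kolmogorov's conjecture on the growth of attractors fails on an open
set of forces.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A fluid of viscosity $\mu$ covering the unit sphere $S^2$, which turns about
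the unit vector $\eb$ at the rate $1/\eps$, has a vorticity $\omega$ that obeys
\begin{equation}\label{q:nse}
   \dy_t\omega + \dy\bigl(\Delta^{-1}\omega,\,\omega+2z/\eps\bigr)
	= \mu\Delta\omega + f.
\end{equation}
Here $z=\eb\cdot\xb=\cos\theta$, $\phi$ is the longitude,
$\dy(u,v)=u_\phi v_z-u_z v_\phi$ is the Jacobian and $f\in C^2$ is the curl of
a steady force.
We allow $\eps=\infty$, meaning no rotation.
Wirosoetisno \cite{dw}, building on the $\beta$-plane analysis in \cite{ajw},
proved that the flow becomes zonal (independent of $\phi$) as $\eps\to0$, and
that the global attractor is a point once $\eps$ is below a threshold.
That threshold depends on $\mu$.
This leaves open the regime of most physical interest, in which $\mu\to0$
while the force and the rotation are held fixed.

In that regime one normally expects turbulence.
Kolmogorov conjectured that the dimension of the minimal attractors grows with
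the Reynolds number: that of the largest one in the weak form of the
conjecture, and that of all of them in the strong form
(see \cite{arnold91} and \cite[\S I.12]{ak}).
The known upper bounds do grow \cite{cft,ilyin}, and chaos has recently been
proved for a particular force on the torus \cite{cadiot}.
Some forces must be excluded, since Yudovich \cite{yudovich} and Marchioro
\cite{marchioro1} found that forcing the lowest mode of a torus gives a
globally stable flow for every $\mu$.
Marchioro showed that this persists in a neighbourhood of the force which
depends on the Reynolds number, and in \cite{marchioro2} he considered
perturbations whose size stays fixed while the amplitude of the lowest mode
grows.
Neither gives an open set of forces that stays fixed as $\mu\to0$, so it is
natural to read the conjecture as a statement about generic forces.

Our aim is to show that, read in this way, even the weak conjecture is false
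for \eqref{q:nse}.
Every strictly monotone zonal force has a $C^2$ neighbourhood in which the
global attractor is a point for all small $\mu$, and for all $\mu$ if
$\eps=\infty$ (Theorem~\ref{t:sphere}).
The flow becomes zonal as $\mu\to0$, however slow the rotation is.
The proof starts from an explicit bound on the attractor, valid for all $f$,
$\mu$ and $\eps$ (Theorem~\ref{t:bound}).
If the viscous term is changed so as to conserve angular momentum, the flow
becomes zonal for an open and dense set of forces (Theorem~\ref{t:stress}).
Absence of turbulence does not require any symmetry: we also prove it near the
first eigenfunction of any smooth convex domain $D\subset\Real^2$
(Theorem~\ref{t:plane}), where \eqref{q:nse} is taken with $\eps=\infty$, the
Cartesian Jacobian and the free-slip conditions
\begin{equation}\label{q:bc}
   \omega=\Delta^{-1}\omega=0\qquad\text{on }\dy D.
\end{equation}
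We make no claim about the torus or about no-slip walls.
We note that laminar states of amplitude $1/\mu$ were studied on the torus, by
formal asymptotics and numerically, by Gallet and Young \cite{gy}.

Let $H$ be $L^2$, with zero mean in the case of the sphere, and let
$(\cdot,\cdot)$ and $|\cdot|$ be its inner product and norm.
We put $A:=-\Delta$ and $G:=A^{-1}$, write $H^1$ for the domain of $A^{1/2}$,
normed by $|\gb\cdot|$, and write $|\cdot|_{-1}$ for the dual norm.
In terms of
\[
   w:=\mu\omega,\qquad s:=\mu t,\qquad R:=\mu^{-2},\qquad
   \gamma:=2\mu/\eps,\qquad b:=\gamma z
\]
and $B(u,v):=\dy(v,Gu)$, equation \eqref{q:nse} reads
\begin{equation}\label{q:w}
   \dy_s w + R\,B(w,w+b) + Aw = f,
\end{equation}
with $b=0$ in the plane.
Thus $R$ plays the role of the Reynolds number.
The notation $x\lesssim y$, or $x=O(y)$, means $|x|\le Cy$ with $C$
independent of $R$ and of the small parameter $\delta$ used below.
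For Lipschitz $\Theta$ and $u,v\in H^1$ one has
\begin{equation}\label{q:B}
   (B(u,v),\Theta(v))=0,\qquad (B(u,v),Gu)=0,\qquad
   |B(u,v)|_{-1}\lesssim|u|\,|\gb v|,
\end{equation}
the last by the embedding $H^1\subset L^4$.
We use the standard theory \cite{temam,ilyin}: solutions with data in $H$ are
global and are strong for $s>0$, and there is a compact global attractor
$\Attr\subset H$.
It is the union of all bounded trajectories defined for $s\in\Real$, and it
contains at least one steady solution.

On the sphere, $\bar u$ denotes the average of $u$ over $\phi$ and
$\tilde u:=u-\bar u$.
Let $\Pi$ be the projection onto the harmonics of degree one, $\ab\cdot\xb$,
on which $A=2$.
Each operator $\dy(\cdot,\ab\cdot\xb)$ generates a rotation, so it is skew and
commutes with $A$.
It follows that
\begin{equation}\label{q:Pi}
   \Pi B(w,w+b)=B(\Pi w,b),\qquad (B(w,b),w)=0.
\end{equation}
Writing $\Pi w=\ab\cdot\xb$ and $\Pi f=\Fb\cdot\xb$, we obtain the closed
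equation for the angular momentum,
\begin{equation}\label{q:a}
   \dds{\ab}+\frac{R\gamma}2\,\eb\times\ab+2\ab=\Fb.
\end{equation}
On $\Attr$ the vector $\ab$ equals the equilibrium $\ab_*$ of \eqref{q:a}.
In particular $(z,w)=\frac12(z,f)$ there.
Nothing below depends on the sign of $\gamma$.

\section{$L^2$ Estimate by Rearrangement}\label{s:L2}

We work on the sphere and pass to the absolute vorticity $q:=w+b$.
Since $Ab=2b$, it satisfies
\begin{equation}\label{q:q}
   \dy_sq+R\,B(w,q)+Aq=h,\qquad h:=f+2b.
\end{equation}
The large term in \eqref{q:q} only rearranges $q$.
This suggests comparing $q$ with the solution of a symmetrised problem, as
Talenti \cite{talenti} and Bandle \cite{bandle} did for elliptic and parabolic
equations.
Let $g^\sharp$ be the non-decreasing function of $z$ that has the same
distribution as $g$.

\begin{lemma}\label{t:comp}
Let $\Phi\in C^1(\Real)$ be convex, with $\Phi'$ of at most linear growth.
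Then $\int\Phi(w+b)\le\int\Phi(Gh^\sharp)$ for every $w\in\Attr$.
\end{lemma}

\begin{proof}
If $g_0$ is a non-decreasing function of $z$, write $g\prec g_0$ when
$(g,u)\le(g_0,u^\sharp)$ for all $u\in L^2$.
By the Hardy--Littlewood inequality, $h\prec h^\sharp$.
The relation is preserved by sums, by limits in $L^2$ and by composing $g$
with an area-preserving map.

It is also preserved by the heat flow $P:=\ex^{-\tau A}$.
By the maximum principle, $P$ preserves the class of non-decreasing functions
of $z$.
Its kernel decreases with distance \cite{cy}, and for such kernels the
Baernstein--Taylor inequality \cite{bt} states that
$(Pg,u)\le(Pg^\sharp,u^\sharp)$.
Given $g\prec g_0$ and $u$, let $g_1$ be a rearrangement of $g_0$ that is
ordered like $Pu$.
Then
\[
   (Pg,u)=(g,Pu)\le(g_0,(Pu)^\sharp)=(g_1,Pu)\le(Pg_0,u^\sharp),
\]
that is, $Pg\prec Pg_0$.

Now take a trajectory on $\Attr$, and let $U(s,s')$ be the evolution operator
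of $\dy_s+RB(w(s),\cdot)+A$.
The velocity is Lipschitz and divergence-free.
By the Lie--Trotter formula, $U(s,s')$ is therefore a strong limit of products
of area-preserving transports and heat flows, so
$U(s,s')h\prec\ex^{-(s-s')A}h^\sharp$.
Since $q$ is bounded and $U(s,s')$ has norm at most $\ex^{-2(s-s')}$ on $H$,
\[
   q(s)=\int_{-\infty}^sU(s,s')h\dd s'
	\;\prec\;\int_0^\infty\ex^{-\tau A}h^\sharp\dd\tau=Gh^\sharp=:Q.
\]
Finally, by convexity,
\[
   \int\Phi(q)-\int\Phi(Q)\le(\Phi'(q^\sharp),q^\sharp-Q)
	=(q,\Phi'(q))-(Q,\Phi'(q)^\sharp)\le0.\qedhere
\]
\end{proof}

The lemma limits how much vorticity can be gathered around the pole, while
\eqref{q:a} fixes the angular momentum exactly.
When $h$ is nearly monotone the two leave very little room:

\begin{theorem}\label{t:bound}
For all $f$, $\mu$ and $\eps$, every $w\in\Attr$ satisfies
\begin{equation}\label{q:bound}
   |w+b-Gh^\sharp|^2\le|h|_{L^\infty}\,(z,h^\sharp-h),
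   \qquad h=f+4\mu z/\eps.
\end{equation}
In particular, $\Attr=\{Gf\}$ if $h$ is a non-decreasing function of $z$.
\end{theorem}

\begin{proof}
We may assume $h\ne0$, since otherwise $q=0$ on $\Attr$ by \eqref{q:q}.
For zonal $g$ of zero mean, with primes denoting $z$-derivatives,
\begin{equation}\label{q:Gz}
   (1-z^2)\,(Gg)'=\int_z^1g\dd z=-\int_{-1}^zg\dd z.
\end{equation}
Hence $Q=Gh^\sharp$ has $0<Q'\le|h|_{L^\infty}$ in $(-1,1)$.
Define $\Phi$ by $\Phi'(Q(z))=z$, continuing $\Phi'$ with slope
$1/|h|_{L^\infty}$ outside the range of $Q$.
Then $\Phi''\ge1/|h|_{L^\infty}$, and Lemma~\ref{t:comp} gives
\[
   \frac{|q-Q|^2}{2\,|h|_{L^\infty}}
	\le\int\bigl\{\Phi(q)-\Phi(Q)-z\,(q-Q)\bigr\}\le(z,Q-q).
\]
It remains to use $(z,Q)=\frac12(z,h^\sharp)$ and $(z,q)=\frac12(z,h)$.
\end{proof}

The functional in this proof is the pseudomomentum used by Shepherd
\cite{shepherd} to bound the growth of shear instabilities.
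The last assertion of the theorem is a viscous and global counterpart of the
Rayleigh--Kuo criterion.

\section{$H^1$ Estimates near a Steady Euler Flow}\label{s:H1}

If $h$ is only close to a monotone function, \eqref{q:bound} shows that
$\Attr$ is small.
To conclude that it is a point we must handle perturbations that are
multiplied by $R$.
This section applies both to the sphere and to plane domains.

Split $b=b_0+\beta$, and let $W\in H^1$ be a steady Euler flow in the sense
that $B(W,W+b_0)=0$.
Any $y\in H^1$ gives an approximate steady solution $W+y$ of \eqref{q:w}, with
residual
\begin{equation}\label{q:rho}\begin{aligned}
   \rho[y]&:=f-A(W+y)-RB(W+y,W+y+b)\\
	&\;=\rho_0-Ay-R\bigl\{B(W,y)+B(y,W+b_0)\bigr\}-RB(y,y+\beta),
\end{aligned}\end{equation}
where $\rho_0:=f-AW-RB(W,\beta)$.
For a solution $w$, the difference $v:=w-W-y$ satisfies
\begin{equation}\label{q:v}
   \dy_sv+RB(W+v,W+v+b_0)+Av=\rho[y]-RB(y,v)-RB(v,y+\beta).
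\end{equation}
The second term on the left disappears if we test with the gradient of an
invariant of the Euler equation.
This is Arnold's method \cite{arnold66}, which Gallay and \v Sver\'ak
\cite{gs} have applied to a viscous vortex.
The last two terms on the right can be absorbed by the dissipation if $y$ and
$\beta$ are small multiples of $1/R$.

We therefore look for $V\in C^1(H)$ and $k\in(0,1]$ such that, for all
$v\in H^1$ with $|v|\le k$, the gradient $V'(v)$ lies in $H^1$ and
\begin{equation}\label{q:V}\begin{aligned}
   &\text{(a)}\quad k\,|v|^2\le V(v)\le|v|^2/k,\\
   &\text{(b)}\quad |\gb V'(v)|\le|\gb v|/k,\\
   &\text{(c)}\quad \bigl(V'(v),B(W+v,W+v+b_0)\bigr)=0,\\
   &\text{(d)}\quad (\gb V'(v),\gb v)\ge k\,|\gb v|^2.
\end{aligned}\end{equation}
On the sphere, $V'(v)$ is taken modulo constants.

\begin{lemma}\label{t:crit}
For each $k$ there are $\delta_*$, $c$ and $C>0$, depending only on $k$ and the
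domain, with the following property.
Suppose that $\delta\le\delta_*$ and that
\begin{enumerate}
\item[(i)] there is a functional $V$ satisfying \eqref{q:V};
\item[(ii)] there is $w_1\in H^1$ with $B(W,w_1)+B(w_1,W+b_0)=\rho_0$ and
\[
   |\gb w_1|+|\rho_0|_{-1}+R\,|\gb\beta|\le\delta;
\]
\item[(iii)] $|w-W|\le k/4$ for all $w\in\Attr$.
\end{enumerate}
Then $\Attr$ consists of one steady solution $w_*$, with
$|\gb(w_*-W)|\le C\delta/(1+R)$, and $\ex^{cs}|w(s)-w_*|\to0$ for every
solution $w$.
\end{lemma}

\begin{proof}
Multiply \eqref{q:v} by $V'(v)$ and use \eqref{q:B} and \eqref{q:V}.
Whenever $|v|\le k$, this gives
\[
   \dds{V}+k\,|\gb v|^2\lesssim
	|\rho[y]|_{-1}|\gb v|+R\,\bigl(|\gb y|+|\gb\beta|\bigr)\,|\gb v|^2,
\]
as an upper bound for the left-hand side.
If $R\,|\gb y|\lesssim\delta$ and $\delta_*$ is small, we obtain
\begin{equation}\label{q:dV}
   \dds{V}+\frac k2\,|\gb v|^2\le C\,|\rho[y]|_{-1}^2.
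\end{equation}

We use \eqref{q:dV} twice.
First take $y=y_1:=w_1/(1+R)$.
By \eqref{q:rho} and (ii),
\[
   \rho[y_1]=\frac{\rho_0}{1+R}-Ay_1-RB(y_1,y_1+\beta),
   \qquad\text{so}\qquad |\rho[y_1]|_{-1}\lesssim\frac{\delta}{1+R}.
\]
Let $w_*$ be any steady solution.
By (iii), $v=w_*-W-y_1$ has $|v|\le k$, and $V(v)$ is constant in time.
Thus \eqref{q:dV} gives $|\gb v|\lesssim\delta/(1+R)$, which proves the bound
on $w_*-W$.

This bound allows us to take $y=w_*-W$, for which $\rho[y]=0$ and $v=w-w_*$.
Now \eqref{q:dV}, (\ref{q:V}a) and the Poincar\'e inequality show that $V$
decays at a fixed exponential rate as long as $|v|\le k$.
On $\Attr$ we have $|v|\le k/2$ for all $s\in\Real$, and so $v=0$.
Every solution approaches $\Attr$, so it eventually remains in $|v|\le k$ and
converges exponentially.
\end{proof}

\section{The Global Attractor on the Sphere}\label{s:sphere}

We now state our main result for the sphere.

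\begin{theorem}\label{t:sphere}
Let $f_0=f_0(z)$ be smooth on $[-1,1]$, with zero mean and with $f_0'$ nowhere
zero.
There exist $\delta_0$, $c$ and $C>0$, depending only on $f_0$, such that if
\[
   |f-f_0|_{C^2(S^2)}+\mu/\eps\le\delta\le\delta_0,
\]
then the global attractor of \eqref{q:nse} is a single steady state $\omega_*$.
Every solution satisfies $\ex^{c\mu t}|\omega(t)-\omega_*|\to0$, and
\begin{equation}\label{q:zonal}
   \bigl|\gb(\omega_*-\mu^{-1}G\bar f)\bigr|\le C\delta\,(\mu+\eps).
\end{equation}
When $\eps=\infty$, \eqref{q:zonal} holds with right-hand side $C\delta\mu$ if
$\bar f$ is the average about the axis $\Fb$.
\end{theorem}

\noindent
Without rotation there is thus no restriction on $\mu$.
With rotation, the non-zonal part of the flow stays bounded as $\mu\to0$,
while the zonal part grows like $1/\mu$.

\begin{proof}
Turning the sphere upside down if necessary, which changes the sign of
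$\gamma$, we assume that $f_0'>0$.
Put $W_0:=Gf_0$, $\Psi_0:=GW_0$ and $p:=W_0'$.
By \eqref{q:Gz}, $p$ and $\Psi_0'$ are smooth and positive on $[-1,1]$.
We verify the hypotheses of Lemma~\ref{t:crit}, with $\delta$ replaced by a
constant multiple of itself.

\medskip\noindent{\em The Euler flow.}
The vector $\Fb$ is within $O(\delta)$ of a fixed positive multiple of $\eb$.
By \eqref{q:a}, $\eb\cdot\ab_*=\frac12\eb\cdot\Fb$, and the components normal
to $\eb$ satisfy $|\ab_*^\perp|=|\Fb^\perp|(4+R^2\gamma^2/4)^{-1/2}$.
So $\nb:=\ab_*/|\ab_*|$ obeys
\begin{equation}\label{q:tilt}
   (1+R\,|\gamma|)\,|\nb-\eb|\lesssim\delta.
\end{equation}
Until the last paragraph of the proof we use $\nb$ as the polar axis, so that
$z=\nb\cdot\xb$ and averages are taken about $\nb$.
It is still true that $f=f_0(z)+O(\delta)$ in $C^2(S^2)$.
We set
\[
   b_0:=\gamma\,(\eb\cdot\nb)\,z,\quad \beta:=b-b_0,\quad
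   W:=G\bar f,\quad \Psi:=GW,\quad Q:=W+b_0.
\]
Then $B(W,W+b_0)=0$, and $\beta$ is a non-zonal harmonic of degree one with
$R\beta=O(\delta)$.
The $\nb$-component of \eqref{q:a} gives $2|\ab_*|=\nb\cdot\Fb$, so that
$\Pi W=\ab_*\cdot\xb$.
For zonal functions the $C^2(S^2)$ norm controls the $C^1[-1,1]$ norm.
Hence, by \eqref{q:Gz},
\begin{equation}\label{q:close}
   Q'=p+O(\delta),\qquad\Psi'=\Psi_0'+O(\delta)\qquad\text{in }C^1[-1,1].
\end{equation}

In the original coordinates $h=f_0+O(\delta)$ uniformly.
As $f_0^\sharp=f_0$, we also have $h^\sharp=f_0+O(\delta)$.
Theorem~\ref{t:bound} and \eqref{q:tilt} then give
$|w-W|\lesssim\delta^{1/2}$ on $\Attr$.
So (iii) holds for small $\delta_0$, once we have found $k$ independent of
$\delta$.

\medskip\noindent{\em The corrector.}
Let $X$ be the space of $u\in H^1$ with $\bar u=0$ and $\Pi u=0$.
The function $\rho_0=\tilde f-R\Psi'\dy_\phi\beta$ has zero zonal mean and
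$|\gb\rho_0|\lesssim\delta$.
We can also write $\rho_0=f-AW-RB(W,W+b)$.
Since $\Pi W=\ab_*\cdot\xb$, \eqref{q:Pi} and \eqref{q:a} show that
$\Pi\rho_0=0$.
Thus $\rho_0\in X$, and the equation in (ii) is
\[
   \dy_\phi Tw_1=\rho_0,\qquad Tu:=\Psi'u-Q'Gu.
\]
The operator $\dy_\phi$ has a bounded inverse on $X$, so it suffices to show
that $T$ does, uniformly in $\delta$.

Let $Y$ be any non-zonal harmonic of degree one.
Applying $\dy(\cdot,Y)$ to $A\Psi=W$, and replacing $\dy_\phi Y$ by $Y$, gives
\begin{equation}\label{q:rot}
   A(\Psi'Y)=W'Y,\qquad\text{and likewise}\qquad A(\Psi_0'Y)=p\,Y.
\end{equation}
For $u\in X$ it follows that $(Tu,Y)=-\gamma(\eb\cdot\nb)(u,GY)=0$.
So $T$ maps $X$ to itself, as does $T_0:=\Psi_0'-pG$, and $T-T_0=O(\delta)$ in
operator norm by \eqref{q:close}.
On the non-zonal functions in $H^1$, $T_0$ is a compact perturbation of an
invertible operator.
It therefore has index zero there, and also on the invariant subspace $X$,
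which has codimension two.

It remains to show that $T_0$ is injective on $X$.
If $T_0u=0$, then $\xi:=Gu\in X$ solves $A\xi=(p/\Psi_0')\,\xi$, as does each of
its Fourier components $\xi_m(\theta)\ex^{\mathrm{i}m\phi}$, $m\ne0$.
By \eqref{q:rot}, $\xi_+:=\Psi_0'\sin\theta$ is a solution for $m=\pm1$, and it
is positive for $0<\theta<\pi$.
Multiplying the equation by $\overline{\xi_m}$ and using $\xi_+$ as a ground
state, we find
\[
   \int\Bigl\{\xi_+^2\,\bigl|\dy_\theta(\xi_m/\xi_+)\bigr|^2
	+\frac{m^2-1}{\sin^2\theta}\,|\xi_m|^2\Bigr\}=0.
\]
Hence $\xi=\Psi_0'Y$ for some $Y$ as above.
As $\Pi\xi=0$ and $\Psi_0'>0$, we have $Y=0$.
This proves (ii).

\medskip\noindent{\em The functional.}
Extend $p$ to a smooth positive function on $\Real$ that is constant for large
$|z|$.
Extend $Q'-p$ to a function with fixed compact support and $C^1$ norm
$O(\delta)$.
Then $Q$ is a $C^2$ diffeomorphism of $\Real$, and we define $\Phi$ by
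$\Phi'=Q^{-1}$.
The derivative $\Phi''$ lies between two fixed positive constants.
As $\delta\to0$, $\Phi''$ and $\Phi'''$ converge uniformly to the bounded
continuous functions $\Phi_0''$ and $\Phi_0'''$ built from $W_0$.
Let $Y_j(z)$ be the normalised zonal harmonic of degree $j$, extended to a
function in $C_c^\infty(\Real)$, and define $\Phi_j$ for $j\ge1$ by
$\Phi_j'=Y_j\circ\Phi'$.
With $J$ and $K$ to be fixed below, set
\begin{gather*}
   C_j(v):=\int\bigl\{\Phi_j(Q+v)-\Phi_j(Q)\bigr\}=(Y_j,v)+O(|v|^2),\\
   V(v):=\int\bigl\{\Phi(Q+v)-\Phi(Q)-zv\bigr\}+K\sum_{j=1}^JC_j(v)^2.
\end{gather*}
Its gradient is
\[
   V'(v)=\Phi'(Q+v)-\Phi'(Q)+2K\sum_{j=1}^JC_j(v)\,\Phi_j'(Q+v).
\]
For $|v|\le1$, (\ref{q:V}a) and (\ref{q:V}b) follow from the bounds on the
second and third derivatives of $\Phi$ and $\Phi_j$.
Since $V'(v)$ is a function of $Q+v$ minus $z$, (\ref{q:V}c) follows from
\eqref{q:B} and \eqref{q:Pi}, the latter used with $b_0$ for $b$.

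For (\ref{q:V}d), we use
$(\gb\Phi_j'(Q+v),\gb v)=j(j+1)(Y_j,v)+O(|\gb v|^2)$ to get
\begin{equation}\label{q:diss}\begin{aligned}
   (\gb V'(v),\gb v)&=\int\Phi''(Q+v)\,|\gb v|^2
	+\int\bigl\{\Phi''(Q+v)-\Phi''(Q)\bigr\}\,\gb Q\cdot\gb v\\
	&\qquad+2K\sum_{j=1}^Jj(j+1)\,(Y_j,v)^2+O\bigl(|v|\,|\gb v|^2\bigr).
\end{aligned}\end{equation}
At $\delta=0$, where $\Phi_0''(W_0)=1/p$, the quadratic part of this is
\[
   \Lambda(v):=(\gb(v/p),\gb v)+2K\sum_{j=1}^Jj(j+1)\,(Y_j,v)^2
	=\Lambda(\bar v)+\Lambda(\tilde v).
\]
We claim that $J$ and $K$ can be chosen so that $\Lambda(v)>0$ for all
$v\in H^1\setminus\{0\}$.
The first term is at least $c\,|\gb v|^2-C\,|v|^2$.
So $\Lambda$ is positive on zonal functions if $c\,J^2>C$ and $K>C$.

For a smooth $v$ with $\bar v=0$, write $v=p\eta$, so that
\[
   \Lambda(v)=\int p\,|\gb\eta|^2-\frac12\int(\Delta p)\,\eta^2.
\]
Differentiating $AW_0=f_0$ in $z$ gives $-\Delta p=f_0'-2(zp)'$.
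We integrate the term containing $(zp)'$ by parts, noting that $\eta$ vanishes
at the poles, and complete the square:
\begin{equation}\label{q:square}
   \Lambda(v)=\int p\,\Bigl\{(\eta_\theta-\eta\cot\theta)^2
	+\frac{\eta_\phi^2-\eta^2}{\sin^2\theta}+\eta^2\Bigr\}
	+\frac12\int f_0'\,\eta^2.
\end{equation}
Because $\bar\eta=0$, we have $\int\eta_\phi^2\dd\phi\ge\int\eta^2\dd\phi$.
As $f_0'>0$, this gives $\Lambda(v)\ge\int p\eta^2$.
The inequality extends to $H^1$ by density, and the claim follows.

Suppose now that (\ref{q:V}d) fails for every choice of $k$ and $\delta_0$.
Then there are sequences $\delta_n\to0$ and $v_n\ne0$, with $|v_n|\to0$, along
which \eqref{q:diss} is less than $|\gb v_n|^2/n$.
For small $|v|$, \eqref{q:diss} is at least $c\,|\gb v|^2-C\,|v|^2$, so
$\hat v_n:=v_n/|v_n|$ is bounded in $H^1$.
Along a subsequence, $v_n\to0$ almost everywhere, and $\hat v_n\to\hat v$ weakly
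in $H^1$ and strongly in $L^2$, with $|\hat v|=1$.
It follows that
\begin{gather*}
   \Phi''(Q+v_n)^{1/2}\,\gb\hat v_n\to p^{-1/2}\,\gb\hat v
	\qquad\text{weakly in }L^2,\\
   \bigl\{\Phi''(Q+v_n)-\Phi''(Q)\bigr\}/|v_n|\to\Phi_0'''(W_0)\,\hat v
	\qquad\text{strongly in }L^2,
\end{gather*}
where $\Phi$ and $Q$ depend on $n$.
Dividing \eqref{q:diss} by $|v_n|^2$ and using weak lower semicontinuity, we
obtain $\Lambda(\hat v)\le0$, a contradiction.
This proves (i) with $k$ depending only on $f_0$.

\medskip
Lemma~\ref{t:crit} now gives the statements about the attractor, together with
\[
   |\gb(\omega_*-W/\mu)|\lesssim\frac{\delta}{\mu(1+R)}\le\delta\mu.
\]
If $\eps=\infty$, then $\nb$ is parallel to $\Fb$ and we are done.
Otherwise $|\nb-\eb|\lesssim\delta\mu\eps$ by \eqref{q:tilt}, and the averages
of $f$ about $\nb$ and about $\eb$ differ by $O(\delta\mu\eps)$ in $L^2$.
This gives \eqref{q:zonal}.
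\end{proof}

The viscous term in \eqref{q:nse} is the one used in \cite{ilyin,dw}, and it
damps rigid rotation.
The divergence of the viscous stress gives $\mu(\Delta+2)\omega$ instead.
With that choice a net torque spins the fluid up for ever, and there is no
attractor.
The rest of the flow then becomes zonal with no assumption on its profile:

\begin{theorem}\label{t:stress}
Replace $\Delta\omega$ by $(\Delta+2)\omega$ in \eqref{q:nse}, and suppose that
$(f,z)\ne0$.
If $\eps=\infty$, suppose only that $\Fb\ne0$ and take $\eb$ along $\Fb$.
Then, for all $\mu$ and $\eps$, every solution satisfies
\[
   (1-\Pi)\,\omega(t)\to\mu^{-1}U\quad\text{in }L^2\text{ as }t\to\infty,
   \qquad U:=(A-2)^{-1}(1-\Pi)\bar f.
\]
\end{theorem}

\begin{proof}
In this proof constants may depend on $R$, $\gamma$ and the solution.
The term $2\ab$ is now absent from \eqref{q:a}, so
$\ab=\kappa s\,\eb+O(1)$ with $\kappa:=\eb\cdot\Fb\ne0$.
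By \eqref{q:B} and \eqref{q:Pi}, $u:=(1-\Pi)w$ satisfies
\begin{equation}\label{q:u}
   \frac12\dds{\;}|u|^2+((A-2)u,u)=(f,u).
\end{equation}
On the range of $1-\Pi$ we have $A-2\ge\frac23A\ge4$, so $|u|$ and
$\int_s^{s+1}|\gb u|^2$ are bounded.
On an interval $I=[s_0,s_0+1]$, put $\sigma:=\kappa s_0$ and
$q:=w+b=\sigma z+y$.
Then $y$ is bounded in $L^\infty(I;H)\cap L^2(I;H^1)$ uniformly in $s_0$, and
\begin{equation}\label{q:y}
   \dy_sy+RB(w,q)+(A-2)y=f.
\end{equation}

Multiply \eqref{q:y} by $Y_j(q/\sigma)$, with $j\ge2$ and $Y_j$ extended as
before.
The nonlinear term drops out by \eqref{q:B}.
If $\Theta'=Y_j$, the first term is the time derivative of
\[
   \sigma\int\bigl\{\Theta(z+y/\sigma)-\Theta(z)\bigr\}=(Y_j,u)+O(1/s_0).
\]
Moreover, $|\gb\{Y_j(q/\sigma)-Y_j(z)\}|\lesssim|\gb y|/s_0$.
So, with $v:=u-U$ and for $s\in I$,
\[
   (Y_j,v(s))=(Y_j,v(s_0))-(j^2+j-2)\int_{s_0}^s(Y_j,v)\dd s'+O(1/s_0).
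\]
It follows that $(Y_j,v)\to0$ for each $j$, so $\bar v\to0$ weakly in $L^2$.

Next, $B(w,q)=\sigma\,\dy_\phi(\frac12-G)y+B(y-b,y)$.
Since $\frac12-G$ is invertible on the range of $1-\Pi$, there is $g\in H^1$
with $\dy_\phi(\frac12-G)g=(1-\Pi)\tilde f$.
Multiplying \eqref{q:y} by $g$ shows that the integral of $(\tilde f,u)$ over
any subinterval of $I$ is $O(1/s_0)$.
We rewrite \eqref{q:u} as
\[
   \frac12\dds{\;}\bigl\{|v|^2+2(U,v)\bigr\}+((A-2)v,v)=(\tilde f,u)-(\bar f,v),
\]
where $(U,v)$ and $(\bar f,v)$ tend to zero.
For $s'\le s$ in $I$ this gives
\[
   |v(s)|^2+8\int_{s'}^s|v|^2\le|v(s')|^2+o(1)\qquad\text{as }s_0\to\infty.
\]
Hence $|v(s_0+1)|^2\le\int_I|v|^2+o(1)\le\frac18|v(s_0)|^2+o(1)$, and
$|v|\to0$.
\end{proof}

\section{The Global Attractor in a Convex Domain}\label{s:plane}

Let $D\subset\Real^2$ be a bounded convex domain with smooth boundary.
Let $\lambda<\lambda_2$ be its first two Dirichlet eigenvalues and $\chi>0$ the
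first eigenfunction, with $|\chi|=1$.
We write $u^\perp:=u-(u,\chi)\chi$.
We consider forces that satisfy the same boundary condition as $\omega$,
\begin{equation}\label{q:f}
   f=\lambda^2\chi+g,\qquad g=0\text{ on }\dy D,\qquad
   |g|_{C^2(\overline D)}\le\delta.
\end{equation}
The factor $\lambda^2$ is a normalisation; any other positive multiple of $f$
amounts to a change of $\mu$.

There is now no symmetry to supply the Euler flow $W$, and it has to be found.
If $\Psi=GW$ and $W=F(\Psi)$, the equation in Lemma~\ref{t:crit}(ii) reads
\begin{equation}\label{q:corr}
   \dy\bigl(w_1-F'(\Psi)\,Gw_1,\,\Psi\bigr)=f-AW.
\end{equation}
This is solvable only if $f-AW$ has zero integral inside every streamline.
That is the Prandtl--Batchelor condition \cite{batchelor} in the presence of a
force (cf.\ \cite{gy}, and \cite{fglt} for an annulus).
The following lemma shows that it can be met.

\begin{lemma}\label{t:euler}
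Assume \eqref{q:f} with $\delta$ small.
There are $\Psi\in C^4(\overline D)$ and a Lipschitz function $\zeta$, both
vanishing on $\dy D$, and $N\in C^2[0,1]$, with the following properties.
Put $m:=\max\Psi$, $r:=(1-\Psi/m)^{1/2}$ and
\[
   F(\tau):=\lambda\tau+\int_0^\tau N\bigl((1-\tau'/m)^{1/2}\bigr)\dd\tau'.
\]
Then $\Psi>0$ in $D$, $|\gb\Psi|\lesssim r$ pointwise, and
\begin{gather*}
   W:=A\Psi=F(\Psi),\qquad\dy(\zeta,\Psi)=f-AW,\\
   |\Psi-\chi|_{C^4}+|N|_{C^2}+|\zeta|_{W^{1,\infty}}
	+|f-AW|_{W^{1,\infty}}\lesssim\delta.
\end{gather*}
\end{lemma}

\noindent
We prove this in the Appendix, and use it here to obtain:

\begin{theorem}\label{t:plane}
There exist $\delta_0$, $c$ and $C>0$, depending only on $D$, such that the
following holds if $f$ satisfies \eqref{q:f} with $\delta\le\delta_0$.
For every $\mu>0$, the global attractor of the Navier--Stokes equations in $D$
with the boundary conditions \eqref{q:bc} is a single steady state $\omega_*$.
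Every solution satisfies $\ex^{c\mu t}|\omega(t)-\omega_*|\to0$, and
\[
   |\gb(\omega_*-W/\mu)|\le C\delta\mu,
\]
where the steady Euler flow $W$ does not depend on $\mu$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{t:crit} with $b_0=\beta=0$ and with $W$ from
Lemma~\ref{t:euler}.

\medskip\noindent{\em The corrector.}
Equation \eqref{q:corr} holds if, for some $\alpha\in\Real$,
\[
   w_1-(\lambda+N(r))\,Gw_1+\alpha\Psi=\zeta.
\]
The map $(w_1,\alpha)\mapsto w_1-\lambda Gw_1+\alpha\chi$ is an isomorphism
from $\{w_1\in H^1:(w_1,\chi)=0\}\times\Real$ onto $H^1$.
Since $|\gb r|=|\gb\Psi|/(2mr)$ is bounded, $N(r)$ has Lipschitz norm
$O(\delta)$.
Our map therefore differs from this isomorphism by $O(\delta)$, and there is a
solution with $|\gb w_1|\lesssim\delta$.
This proves (ii).

\medskip\noindent{\em The functional.}
Continue $F$ with constant slope outside $[0,m]$, and define $\Phi$ by
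$\Phi'=F^{-1}$.
Then $\Phi'(0)=0$, $\Phi'(W)=\Psi$ and $\Phi''=1/\lambda+O(\delta)$.
Although $\Phi''$ need not be Lipschitz, the inequality
$|r_1-r|\le|r_1^2-r^2|/r$ for $r_1\ge0$ gives the pointwise bound
\[
   |\Phi''(W+v)-\Phi''(W)|\lesssim\delta\,|v|/r.
\]
As $|\gb W|\lesssim r$ pointwise, we conclude that
\begin{equation}\label{q:Phi}
   \Phi'(W+v)-\Phi'(W)=v/\lambda+O(\delta\,|\gb v|)\qquad\text{in }H^1.
\end{equation}
Let $\mathcal{E}(v):=(\Psi,v)+\frac12(Gv,v)$ be the excess energy of $W+v$ over
$W$, and set
\[
   V(v):=\int\bigl\{\Phi(W+v)-\Phi(W)\bigr\}-\mathcal{E}(v)+\mathcal{E}(v)^2.
\]
Its gradient is
\[
   V'(v)=\Phi'(W+v)-\Phi'(W)-Gv+2\,\mathcal{E}(v)\,(\Psi+Gv).
\]
This is a combination of $\Phi'(W+v)$ and $G(W+v)$, so (\ref{q:V}c) follows
from \eqref{q:B}, while (\ref{q:V}b) follows from \eqref{q:Phi}.
For $|v|\le1$ we have $\mathcal{E}(v)=(\chi,v)+O((\delta+|v|)\,|v|)$, and so
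\begin{gather*}
   V(v)=\tfrac12\bigl\{|v|^2/\lambda-(Gv,v)\bigr\}+(\chi,v)^2
	+O\bigl((\delta+|v|)\,|v|^2\bigr),\\
   (\gb V'(v),\gb v)=|\gb v|^2/\lambda-|v|^2+2\lambda\,(\chi,v)^2
	+O\bigl((\delta+|v|)\,|\gb v|^2\bigr).
\end{gather*}
In each line the first two terms control $v^\perp$, since $\lambda_2>\lambda$,
and the third controls $(\chi,v)$.
This gives (\ref{q:V}a) and (\ref{q:V}d) for small $k$ and $\delta_0$ depending
only on $D$, and proves (i).

\medskip\noindent{\em Location of the attractor.}
By Hopf's lemma and the maximum principle, $g$ and $Gg$ are $O(\delta\chi)$
pointwise.
In particular $f\ge0$ and $f\ne0$.
Take a trajectory on $\Attr$.
Multiplying \eqref{q:w} by the negative part of $w$ shows that this part decays
exponentially.
Since the trajectory is bounded for all $s\in\Real$, we have $w\ge0$.

Put $a:=(w,\chi)\ge0$ and $E:=(Gw,w)$.
Following \cite{marchioro1}, put also $M:=|w|^2-\lambda E$, which is comparable
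to $|w^\perp|^2$.
By \eqref{q:B},
\begin{equation}\label{q:EM}\begin{aligned}
   &\frac12\dds{E}=a\,(\lambda-a)-|w^\perp|^2+(Gg,w),\\
   &\frac12\dds{M}=-\bigl(|\gb w|^2-\lambda|w|^2\bigr)+(g-\lambda Gg,w),
\end{aligned}\end{equation}
where $|\gb w|^2-\lambda|w|^2\ge(\lambda_2-\lambda)\,|w^\perp|^2$.
As $g-\lambda Gg$ is orthogonal to $\chi$, the last term is
$O(\delta\,|w^\perp|)$.
It follows that $|w^\perp|\lesssim\delta$ for all $s$.

Because $w\ge0$, both terms containing $g$ in \eqref{q:EM} are also
$O(\delta a)$.
Hence, with $L:=\lambda E-\lambda M/(\lambda_2-\lambda)$ and a suitable $C$,
\begin{gather*}
   |\lambda E-a^2|\le C\delta^2,\qquad \dds{E}\le2a\,(\lambda-a+C\delta),\\
   |L-a^2|\le C\delta^2,\qquad \dds{L}\ge2\lambda a\,(\lambda-a-C\delta).
\end{gather*}
If $\lambda E>(\lambda+2C\delta)^2+C\delta^2$ at some time, then
$\mathrm{d}E/\mathrm{d}s\le-2\lambda C\delta$ at that time.
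Both inequalities then hold at all earlier times, which is impossible since $E$
is bounded.

Suppose that $L<(\lambda-2C\delta)^2-C\delta^2$ at some time $s_0$.
Then $\mathrm{d}L/\mathrm{d}s\ge2\lambda C\delta a\ge0$, and again both
inequalities hold for all $s\le s_0$.
As $L$ is bounded, $a$ is integrable on $(-\infty,s_0]$.
By the compactness of $\Attr$, some sequence of time translates of $w$
converges to a non-negative solution with $a\equiv0$.
That solution is zero, which contradicts $f\ne0$.

We conclude that $a=\lambda+O(\delta)$, so that $|w-W|\lesssim\delta$ on
$\Attr$.
This proves (iii), and the theorem follows from Lemma~\ref{t:crit}.
\end{proof}

\appendix\section{Proof of Lemma~\ref{t:euler}}

\begin{proof}
Let $Z$ be the space of functions in $C^4(\overline D)$ that vanish on $\dy D$.
We first introduce coordinates adapted to any $\Psi\in Z$ near $\chi$.
All bounds below are uniform in such $\Psi$.

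Andrews and Clutterbuck \cite[Theorem 1.5]{ac} proved that in a convex domain
the Hessian of $\log\chi$ is at most $-(\pi/\mathrm{diam}\,D)^2$ times the
identity.
Together with Hopf's lemma, this shows that $\chi$ has a non-degenerate maximum
at a point $\xb_0$, and that
$(\xb-\xb_0)\cdot\gb\chi\le-c\,|\xb-\xb_0|^2$ in $\overline D$.
These properties persist for $\Psi$, whose maximum $m$ is attained at a point
$\xb_\Psi$ near $\xb_0$.
In particular $\Psi>0$ in $D$.

Write $\xb=\xb_\Psi+\ell\,\eb_\vartheta$ in polar coordinates.
By Taylor's formula, $m-\Psi=\ell^2\alpha(\ell,\vartheta)$, where $\alpha$ is
positive and $C^2$ up to $\ell=0$.
Thus $r=(1-\Psi/m)^{1/2}=\ell\,(\alpha/m)^{1/2}$ is $C^2$ in $(\ell,\vartheta)$,
and $\dy_\ell r\ge c$.
Inverting, we have
\[
   \ell=r\,\sigma(r,\vartheta),\qquad
   \sigma=(m/\alpha)^{1/2}\in C^2([0,1]\times S^1),\qquad\sigma\ge c.
\]
The area element is $r\,j\dd r\dd\vartheta$, where $j:=\sigma\,\dy_r\ell\ge c$
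is $C^1$.
As functions of $\xb$,
\begin{equation}\label{q:r}
   |\gb\Psi|\lesssim r,\qquad|\gb r|\lesssim1,\qquad|\gb^2r|\lesssim1/r
   \qquad\text{pointwise}.
\end{equation}

For $u\in C^2(\overline D)$, define
\[
   I_\Psi[u](r):=\frac1{r^2}\int_{\Psi>m(1-r^2)}u\dd\xb
	=\int_0^{2\pi}\!\sigma^2\int_0^1u(\xb_\Psi+\tau r\sigma\eb_\vartheta)\,
	\tau\dd\tau\dd\vartheta.
\]
The second form shows that $I_\Psi$ is bounded from $C^2(\overline D)$ to
$C^2[0,1]$.
Since $A\chi=\lambda\chi>0$ in $D$, we have $I_\Psi[A\Psi]\ge c$.
Now put
\[
   N_\Psi[u]:=\frac{I_\Psi[u]}{I_\Psi[A\Psi]},\qquad
   S_\Psi[u](\xb):=2m\int_{r(\xb)}^1N_\Psi[u](r')\,r'\dd r'.
\]
Then $S_\Psi[u]$ is a function of $\Psi$ that vanishes on $\dy D$, and
$\gb S_\Psi[u]=N_\Psi[u](r)\,\gb\Psi$.
Two applications of the divergence theorem give the property for which it was
defined,
\begin{equation}\label{q:S}
   \int_{\Psi>\tau}AS_\Psi[u]\dd\xb=\int_{\Psi>\tau}u\dd\xb
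   \qquad\text{for }0\le\tau<m.
\end{equation}
By \eqref{q:r}, $S_\Psi$ is bounded from $C^2$ to $W^{3,\infty}$.
The quantities $\xb_\Psi$, $m$, $\sigma$ and $r$ depend continuously on $\Psi$
in the supremum norm, so $S_\Psi$ is norm-continuous in $\Psi$ as an operator
from $C^2$ to $C^0$.
By interpolation, the same is true from $C^2$ to $C^{2,1/2}$.

We look for $\Psi=\chi+\psi$ with
\begin{equation}\label{q:fix}
   A\Psi=\lambda\Psi+S_\Psi[f-\lambda A\Psi].
\end{equation}
As $f-\lambda A\Psi=g-\lambda A\psi$, this is equivalent to
\[
   \mathcal{L}_\Psi\psi:=\psi-\lambda G\psi+\lambda GS_\Psi[A\psi]=GS_\Psi[g].
\]
Since $G$ maps $C^{2,1/2}$ to $C^{4,1/2}$, the operator $\mathcal{L}_\Psi$ is a
compact perturbation of the identity on $Z$, and it is norm-continuous in
$\Psi$.

We claim that $\mathcal{L}_\chi$ is injective.
If $\mathcal{L}_\chi\psi=0$, then $u:=A\psi$ satisfies
\[
   u-\lambda Gu=-\lambda S_\chi[u].
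\]
So $u$ vanishes on $\dy D$.
Applying $A$ and using \eqref{q:S}, we find $\int_{\chi>\tau}Au\dd\xb=0$ for
all $\tau$.
The right-hand side above is a superposition of the indicator functions of the
sets $\{\chi>\tau\}$, so it is orthogonal to $Au$.
Therefore
\[
   0=(Au,u-\lambda Gu)=|\gb u|^2-\lambda\,|u|^2,
\]
and $u$ is a multiple of $\chi$.
As $\int_DAu\dd\xb=0$, we have $u=0$, which proves the claim.

It follows that $\mathcal{L}_\Psi^{-1}$ exists, and is bounded and continuous,
for $\Psi$ near $\chi$.
For small $\delta$, the map
$\psi\mapsto\mathcal{L}_{\chi+\psi}^{-1}GS_{\chi+\psi}[g]$ therefore sends a
closed ball of radius $O(\delta)$ in $Z$ continuously into itself.
By the definition of $\mathcal{L}_\Psi$, its image is bounded in $C^{4,1/2}$.
Schauder's theorem gives a solution of \eqref{q:fix} with
$|\psi|_{C^4}\lesssim\delta$.

Put $N:=N_\Psi[g-\lambda A\psi]$.
Then $|N|_{C^2}\lesssim\delta$, and \eqref{q:fix} says that $W=A\Psi=F(\Psi)$.
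It also shows that $W-\lambda\chi=O(\delta)$ in $W^{3,\infty}$, so
$\rho_0:=f-AW$ is $O(\delta)$ in $W^{1,\infty}$.
By \eqref{q:fix} and \eqref{q:S}, $\rho_0$ has zero integral over every set
$\{\Psi>\tau\}$.
Differentiating in $\tau$ and using continuity, we get
\begin{equation}\label{q:mean}
   \int_0^{2\pi}j\,\rho_0\dd\vartheta=0\qquad\text{for }0\le r\le1.
\end{equation}
At $r=0$ this gives $\rho_0(\xb_\Psi)=0$, so $|\rho_0|\lesssim\delta r$
pointwise.
On $\dy D$ we have $f=0$ and $A\Psi=F(0)=0$, so $\rho_0=F''(0)\,|\gb\Psi|^2$
there.
This has one sign, and so \eqref{q:mean} at $r=1$ shows that $\rho_0=0$ on
$\dy D$.

Finally, let
\[
   \zeta(r,\vartheta):=\frac1{2m}\int_0^\vartheta j\,\rho_0\dd\vartheta',
\]
which is periodic in $\vartheta$ by \eqref{q:mean} and vanishes on $\dy D$.
Since $\Psi=m(1-r^2)$, we have $\dy(\zeta,\Psi)=2m\,\zeta_\vartheta/j=\rho_0$.
Moreover $|\zeta_r|\lesssim\delta$ and $|\zeta_\vartheta|\lesssim\delta r$
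pointwise, so $|\zeta|_{W^{1,\infty}}\lesssim\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ajw}
M.~A.~H. al-Jaboori and D.~Wirosoetisno,
\emph{Navier--Stokes equations on the $\beta$-plane},
Discrete Contin. Dyn. Syst. Ser. B \textbf{16} (2011), 687--701.

\bibitem{ac}
B.~Andrews and J.~Clutterbuck,
\emph{Proof of the fundamental gap conjecture},
J. Amer. Math. Soc. \textbf{24} (2011), 899--916.

\bibitem{arnold66}
V.~I. Arnold,
\emph{On an a priori estimate in the theory of hydrodynamical stability},
Izv. Vyssh. Uchebn. Zaved. Mat. (1966), no.~5, 3--5.

\bibitem{arnold91}
V.~I. Arnold,
\emph{Kolmogorov's hydrodynamic attractors},
Proc. Roy. Soc. London Ser. A \textbf{434} (1991), 19--22.

\bibitem{ak}
V.~I. Arnold and B.~A. Khesin,
\emph{Topological methods in hydrodynamics}, Springer, 1998.

\bibitem{bt}
A.~Baernstein II and B.~A. Taylor,
\emph{Spherical rearrangements, subharmonic functions, and $*$-functions in
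$n$-space}, Duke Math. J. \textbf{43} (1976), 245--268.

\bibitem{bandle}
C.~Bandle, \emph{Isoperimetric inequalities and applications}, Pitman, 1980.

\bibitem{batchelor}
G.~K. Batchelor,
\emph{On steady laminar flow with closed streamlines at large Reynolds number},
J. Fluid Mech. \textbf{1} (1956), 177--190.

\bibitem{cadiot}
M.~Cadiot, \emph{The Navier--Stokes equations are chaotic}, arXiv:2612.09214.

\bibitem{cy}
J.~Cheeger and S.-T. Yau, \emph{A lower bound for the heat kernel},
Comm. Pure Appl. Math. \textbf{34} (1981), 465--480.

\bibitem{cft}
P.~Constantin, C.~Foias and R.~Temam,
\emph{On the dimension of the attractors in two-dimensional turbulence},
Physica D \textbf{30} (1988), 284--296.

\bibitem{fglt}
M.~Fei, C.~Gao, Z.~Lin and T.~Tao,
\emph{Prandtl--Batchelor flows on an annulus}, arXiv:2111.07114.

\bibitem{gs}
Th.~Gallay and V.~\v Sver\'ak,
\emph{Arnold's variational principle and its application to the stability of
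planar vortices}, Anal. PDE \textbf{17} (2024), 681--722.

\bibitem{gy}
B.~Gallet and W.~R. Young,
\emph{A two-dimensional vortex condensate at high Reynolds number},
J. Fluid Mech. \textbf{715} (2013), 359--388.

\bibitem{ilyin}
A.~A. Ilyin,
\emph{Partly dissipative semigroups generated by the Navier--Stokes system on
two-dimensional manifolds, and their attractors},
Mat. Sb. \textbf{184} (1993), no.~1, 55--88.

\bibitem{marchioro1}
C.~Marchioro,
\emph{An example of absence of turbulence for any Reynolds number},
Comm. Math. Phys. \textbf{105} (1986), 99--106.

\bibitem{marchioro2}
C.~Marchioro,
\emph{An example of absence of turbulence for any Reynolds number: II},
Comm. Math. Phys. \textbf{108} (1987), 647--651.

\bibitem{shepherd}
T.~G. Shepherd,
\emph{Rigorous bounds on the nonlinear saturation of instabilities to parallel
shear flows}, J. Fluid Mech. \textbf{196} (1988), 291--322.

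\bibitem{talenti}
G.~Talenti, \emph{Elliptic equations and rearrangements},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 697--718.

\bibitem{temam}
R.~Temam,
\emph{Infinite-dimensional dynamical systems in mechanics and physics},
2nd ed., Springer, 1997.

\bibitem{dw}
D.~Wirosoetisno,
\emph{Navier--Stokes equations on a rapidly rotating sphere}, arXiv:1308.1045.

\bibitem{yudovich}
V.~I. Yudovich,
\emph{Example of the generation of a secondary stationary or periodic flow when
there is loss of stability of the laminar flow of a viscous incompressible
fluid}, J. Appl. Math. Mech. \textbf{29} (1965), 527--544.

\end{thebibliography}

\end{document}
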